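\documentclass[a4paper,12pt,leqno]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[breaklinks]{hyperref}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{notation}[subsection]{Notation}
\theoremstyle{plain}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cEnd}{\mathcal{E}\mathit{nd}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
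\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\Fr}{\mathrm{Frob}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Fqb}{\overline{\F_q}}
\newcommand{\Qb}{\overline{\Q}}
\newcommand{\Qlb}{\overline{\Q_\ell}}
\newcommand{\Qlbp}{\overline{\Q_{\ell'}}}

\begin{document}
\title{Deligne's conjecture on singular stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Deligne's conjecture on simple lisse $\ell$-adic sheaves over a finite field
is stated for normal schemes. We prove its assertions on Frobenius
eigenvalues and traces, with V.~Lafforgue's optimal $p$-adic bounds, on every
connected Artin stack. We prove the existence of companions for
cohomologically rigid sheaves on normal fibers of flat projective families
with smooth total space, and show that it fails on nodal curves. The
existence of companions on arbitrary normal schemes is not settled here.
\end{abstract}

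\section*{Introduction}
Fix a finite field $\F_q$ of characteristic $p$ and primes
$\ell,\ell'\neq p$. For a simple lisse $\Qlb$-sheaf with determinant of
finite order on a normal connected scheme over $\F_q$, Deligne's conjecture
\cite[Conjecture 1.2.10]{WeilII} describes the Frobenius eigenvalues and
traces (parts (i)--(iv)) and predicts lisse $\ell'$-adic companions (part
(v)). The first four parts are theorems. The fifth was proved by Drinfeld
\cite{Dr} for smooth schemes, and by Zheng \cite{Z} for smooth Artin stacks
with separated diagonal and for schemes with quotient singularities. In this
paper we study what happens in the presence of worse singularities. It turns
out that parts (i)--(iv) need no hypothesis on the singularities at all,
whereas part (v) does.

Let $\cF$ be a Weil $\Qlb$-sheaf on an Artin stack $X$ of finite presentation
over $\F_q$. As in \cite{Z}, $E(\cF)\subseteq\Qlb$ is the field generated by
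the traces of the geometric Frobenius elements $\Fr_x$ on the stalks
$\cF_{\bar x}$, for $x\in X(\F_{q^n})$ and $n\ge 1$. Given an embedding
$\sigma\colon E(\cF)\to\Qlbp$, a \emph{$\sigma$-companion} of $\cF$ is a Weil
$\Qlbp$-sheaf whose Frobenius traces are the images under $\sigma$ of those
of $\cF$. We say that $\cF$ \emph{admits a lattice} if it comes from a lisse
$\cO$-sheaf on $X$, with $\cO$ the ring of integers of a finite extension of
$\Q_\ell$. For $X$ connected, this means that $\cF$ is given by a continuous
representation of $\pi_1(X)$. This is the notion of lisse $\Qlb$-sheaf used
in \cite{WeilII}. The notion of \cite{Z} is wider on singular stacks (Remark
\ref{r.lisse}).

We begin with eigenvalues and traces.

\begin{theorem}\label{t.eigen}
Let $X$ be a connected Artin stack of finite presentation over $\F_q$, and
let $\cF$ be a simple lisse Weil $\Qlb$-sheaf of rank $r$ on $X$. Assume that
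$\det(\Fr_{x_0},\cF_{\bar x_0})$ is a root of unity for one point $x_0$; this
holds if $\det(\cF)$ has finite order.
\begin{enumerate}
\item (Weights and traces) All Frobenius eigenvalues of $\cF$ are $q$-Weil
numbers of weight $0$,\footnote{That is, algebraic numbers of absolute value
$1$ at all places, finite or infinite, that do not divide~$p$.} and $E(\cF)$
is a number field.
\item (Slopes) Let $x\in X(\F_{q^n})$, and let $\alpha_1,\dots,\alpha_r$ be
the eigenvalues of $\Fr_x$ on $\cF_{\bar x}$, in any order. If $v$ is a
valuation on $\Qb$ with $v(q^n)=1$, then
\[\lvert v(\alpha_1\dotsm\alpha_i)\rvert\le \frac{i(r-i)}{2}
\qquad (1\le i\le r).\]
In particular, $\lvert v(\alpha_j)\rvert\le \frac{r-1}{2}$ for all $j$.
\end{enumerate}
\end{theorem}

For smooth curves this is due to L.~Lafforgue \cite[Th\'eor\`eme
VII.6]{LL}, with the bounds in (2) obtained by V.~Lafforgue \cite[Corollaire
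2.2]{VL}. They are attained by the symmetric powers of $H^1$ of a
non-isotrivial family of elliptic curves, twisted to weight~$0$. For normal
schemes see \cite[Proposition VII.7]{LL} and \cite{Deligne}, and for
geometrically unibranch stacks see \cite[Theorem 0.1, Remark 2.7]{Z}. Part
(1) follows from these cases by a short descent argument, and the point of
the theorem is part (2). On a general connected stack, Deligne's method of
chains of curves \cite[Proposition 1.9]{Deligne} loses a constant at each
link. It gives a bound $M(r-1)$, with $M$ depending on $X$ \cite[Proposition
2.2]{Z}.

We obtain (2) from an invariant of Newton polygons that does not change along
such a chain. Fix a valuation $v$ on $\Qb\subseteq\Qlb$ with $v(q)=1$. Call
$\cF$ \emph{algebraic} if all its Frobenius eigenvalues lie in $\Qb$. The
\emph{slopes} of $\cF$ at $x\in X(\F_{q^n})$ are then the numbers
$v(\alpha)/n$, for $\alpha$ an eigenvalue of $\Fr_x$. We list them in
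decreasing order, $s_1^x\ge\dots\ge s_r^x$, and put
\[P_x(i)=s_1^x+\dots+s_i^x-\frac{i(r-i)}{2}\qquad (0\le i\le r).\]
Let $\widehat P_x$ be the smallest concave function on $[0,r]$ that is
$\ge P_x$ at the integers.

\begin{theorem}[Newton polygons]\label{t.polygon}
Let $\cF$ be an algebraic lisse Weil $\Qlb$-sheaf of rank $r$ on a connected
Artin stack $X$ of finite presentation over $\F_q$.
\begin{enumerate}
\item The function $\widehat P=\widehat P_x$ is independent of $x$.
\item If $\widehat P$ has a break at $m$, with $0<m<r$, then
$\cF=\cF^+\oplus\cF^-$, where $\cF^+$ has rank $m$ and has slopes
$s_1^x,\dots,s_m^x$ at every point $x$.
\end{enumerate}
In particular, $\widehat P$ is linear if $\cF$ is indecomposable.
\end{theorem}

Drinfeld and Kedlaya \cite[Theorem 1.3.3]{DK} showed that consecutive generic
slopes of an indecomposable sheaf on a smooth scheme differ by at most $1$.
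This is false on the components of a reducible curve (Remark \ref{r.gap}),
and Theorem \ref{t.polygon}, whose proof uses their result, is a substitute
valid on all stacks. Passing to the concave majorant is the Langlands
retraction for $\GL_r$. Shifted versions of it are used for
Harder--Narasimhan polygons by Drinfeld and Gaitsgory \cite{DG}.

We now turn to companions. Write $\cEnd^0(\cF)$ for the sheaf of
endomorphisms of trace zero.

\begin{theorem}[Companions on degenerations]\label{t.comp}
Let $f\colon\cX\to S$ be a flat projective morphism of smooth schemes of
finite type over $\F_q$. Let $s\in S(\F_q)$, and assume that $X=f^{-1}(s)$ is
normal and geometrically connected. Let $\cF$ be a geometrically simple lisse
$\Qlb$-sheaf on $X$, with determinant of finite order, such that
\[H^1(X_{\Fqb},\cEnd^0(\cF))=0.\]
Then $\cF$ has a lisse $\sigma$-companion for every embedding
$\sigma\colon E(\cF)\to\Qlbp$. There is also a number field
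$E\supseteq E(\cF)$ such that, for each finite place $\lambda'\nmid p$ of
$E$, $\cF$ has a lisse companion with coefficients in $E_{\lambda'}$.
\end{theorem}

The difficulty on a normal scheme is that the companion on a resolution might
have monodromy along loops in the dual complex of an exceptional fiber, and
Frobenius elements of that fiber do not see these loops (cf.\ \cite[Section
6]{Dr}). D'Addezio \cite{DA} treated, among other cases, contractions of
semistable curves whose dual graph is a tree. Theorem \ref{t.comp} allows
loops, such as those of the cusps $xyz+x^a+y^b+z^c=0$ with
$\frac1a+\frac1b+\frac1c<1$. Its hypotheses are global ones, and they are
restrictive. We have not been able to remove either the existence of the
family or the rigidity of $\cF$, so this paper falls short of part (v) for
general normal schemes.

Without normality, part (v) is false.

\begin{theorem}[Companions on nodal curves]\label{t.nodal}
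Let $r\ge2$ and assume $\ell\nmid r$. For some power $q$ of $p$, there is an
irreducible projective curve $X$ over $\F_q$ whose only singularity is a
node, and a geometrically simple $\Qlb$-sheaf $\cF$ of rank $r$ on $X$,
admitting a lattice and with determinant of finite order, with the following
property. For $\sigma\colon E(\cF)\to\Qlbp$, there is a $\sigma$-companion of
$\cF$ admitting a lattice if and only if $\ell'\nmid r$.
\end{theorem}

The proof of Theorem \ref{t.polygon} rests on a cancellation. When
V.~Lafforgue's inequalities for the simple factors of a sheaf are added and
$i(r-i)/2$ is subtracted, all square terms disappear. For Theorem
\ref{t.comp} we extend $\cF$ from the henselization of $\cX$ along $X$ to a
smooth scheme of finite type, where Drinfeld's theorem applies. The idea that
a rigid representation extends to an open subgroup of an ambient profinite
group is Simpson's \cite[Theorem 4]{Simpson}. It was combined with companions
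by Esnault and Groechenig \cite[Proposition 3.1]{EG}.

Section \ref{s.1} recalls what is known on normal schemes and proves a
descent lemma. Theorems \ref{t.polygon} and \ref{t.eigen} are proved in
Section \ref{s.2}. Section \ref{s.3} contains the extension theorem for rigid
sheaves, which also covers fibers that are not normal. Theorems \ref{t.comp}
and \ref{t.nodal} are proved in Section \ref{s.4}.

From now on, ``stack'' means Artin stack of finite presentation over $\F_q$.
In Sections \ref{s.1} and \ref{s.2}, a point is an $\F_{q^n}$-point for some
$n\ge1$. Homomorphisms of profinite groups and group cocycles are continuous.

\section{Lisse sheaves}\label{s.1}
For $a\in\Qlb^\times$, we write $\cF^{(a)}$ for the twist of $\cF$ that
multiplies $\Fr_x$ by $a^n$ when $x\in X(\F_{q^n})$.

\begin{remark}\label{r.lisse}
In \cite[Section 1]{Z}, a Weil $\Qlb$-sheaf is called lisse if it comes from
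a lisse $\cO$-sheaf after pullback to a smooth presentation and to $\Fqb$. We
keep this definition. Kernels and cokernels of morphisms of lisse Weil
sheaves are lisse, and the rank is locally constant. On a connected stack,
lisse Weil sheaves therefore form an Abelian category whose objects have
finite length.

If $\cF$ admits a lattice, then so does any lisse Weil subsheaf, by
intersecting with the lattice. Hence an irreducible representation of
$\pi_1(X)$ defines a simple lisse Weil sheaf. On a normal scheme, every lisse
$\Qlb$-sheaf admits a lattice \cite[Remark 1.5]{Z}.
\end{remark}

The following results will be used only on normal schemes.

\begin{prop}\label{p.normal}
Let $\cG$ be an algebraic lisse Weil $\Qlb$-sheaf of rank $n\ge1$ on a
connected normal scheme $Y$ of finite type over $\F_q$.
\begin{enumerate}
\item The mean $c$ of the slopes of $\cG$ at $y$ is independent of $y$.
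\item If $\cG$ is simple, then at every point the sum of any $w$ of its
slopes is at most $cw+w(n-w)/2$.
\item If $\cG$ is indecomposable, there is a point $y_0$ such that
$s_i^{y_0}-s_{i+1}^{y_0}\le1$ for all $i$, and such that all slopes of $\cG$
at all points lie in $[s_n^{y_0},s_1^{y_0}]$.
\end{enumerate}
\end{prop}

\begin{proof}
Some twist of $\cG$ has determinant of finite order \cite[Proposition
1.3.4]{WeilII}, whence (1). Part (2) is V.~Lafforgue's inequality
\cite[Corollaire 2.2]{VL}, in the form of \cite[Remark 2.7]{Z}. Part (3)
follows from the theorem of Drinfeld and Kedlaya, in the form of
\cite[Theorem 2.6]{Z}. That theorem provides a point $y_0$ at which the gaps
are at most $1$ and at which every partial sum $s_1^y+\dots+s_i^y$ is
maximal. The cases $i=1$ and $i=n-1$, together with (1), give the last
assertion.
\end{proof}

\begin{notation}\label{n.cover}
Given a stack $X$, choose a smooth presentation by an affine scheme, and let
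$Y$ be the normalization of the associated reduced scheme. The morphism
$g\colon Y\to X$ is the composite of a finite surjection and a smooth
surjection, so it is universally submersive.

Let $\Sigma\subseteq\Qlb^\times$ be a subset stable under multiplication by
roots of unity. For a Weil sheaf $\cF$ and $x\in X(\F_{q^n})$, let
$\cF_{\bar x}^\Sigma\subseteq\cF_{\bar x}$ be the sum of the generalized
eigenspaces of $\Fr_x$ for the eigenvalues whose $n$-th roots lie in
$\Sigma$. This subspace does not change when $\F_{q^n}$ is replaced by a
finite extension. A \emph{$\Sigma$-part} of $\cF$ is a lisse Weil subsheaf
whose stalk at every point $x$ is $\cF_{\bar x}^\Sigma$.
\end{notation}

\begin{lemma}\label{l.descent}
Let $\cF$ be a lisse Weil $\Qlb$-sheaf on $X$. If $g^*\cF$ has a
$\Sigma$-part, then so does $\cF$.
\end{lemma}

\begin{proof}
Let $\cG'\subseteq g^*\cF$ be a $\Sigma$-part, and let
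$p_1,p_2\colon Y\times_XY\to Y$ be the projections. Then $p_1^*\cG'$ and
$p_2^*\cG'$ are subsheaves of the pullback of $\cF$ with the same stalk at
every $\Fqb$-point. By constructibility they are equal. Thus $\cG'$ inherits
the descent datum of $g^*\cF$. Universally submersive morphisms are of
effective descent for Weil sheaves and detect lisseness \cite[Lemmas 1.3,
1.4]{Z}. So $\cG'\to g^*\cF$ is the pullback of a morphism $\cG\to\cF$ with
$\cG$ lisse. Every point of $X$ lifts to $Y$ over a finite extension. Hence
this morphism is injective, and its image has the required stalks.
\end{proof}

\begin{lemma}\label{l.gap}
Let $\cF$ be an algebraic lisse Weil $\Qlb$-sheaf on a stack $X$, and let
$c\in\R$. Assume that no slope of $\cF$ at any point lies in
$[c-\frac12,c+\frac12]$. Then $\cF=\cF^+\oplus\cF^-$, where all slopes of
$\cF^+$ are $>c$ and all slopes of $\cF^-$ are $<c$.
\end{lemma}

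\begin{proof}
Let $\Sigma^+$ (resp.\ $\Sigma^-$) be the set of $\alpha\in\Qb^\times$ with
$v(\alpha)>c$ (resp.\ $v(\alpha)<c$). Let $\cG$ be an indecomposable summand
of $g^*\cF$ on a connected component of $Y$, and let $y_0$ be as in
Proposition \ref{p.normal} (3). The slopes of $\cG$ at $y_0$ avoid a closed
interval of length $1$ and have gaps at most $1$, so they all lie on one side
of the interval. The slopes of $\cG$ at every other point then lie on the
same side. Grouping the summands, we obtain a $\Sigma^+$-part and a
$\Sigma^-$-part of $g^*\cF$. By Lemma \ref{l.descent}, $\cF$ has such parts
$\cF^\pm$. The map $\cF^+\oplus\cF^-\to\cF$ is an isomorphism on stalks.
\end{proof}

\section{Frobenius eigenvalues}\label{s.2}
In this section we prove Theorem \ref{t.polygon} and deduce Theorem
\ref{t.eigen}. It is convenient to encode $\widehat P_x$ by the function
\[\delta_x(t)=\max_{0\le i\le r}\bigl(P_x(i)-ti\bigr)\qquad(t\in\R).\]
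We recover $\widehat P_x$ by the formula
$\widehat P_x(u)=\inf_t(\delta_x(t)+tu)$.

\begin{prop}\label{p.delta}
Let $\cF$ be an algebraic lisse Weil $\Qlb$-sheaf of rank $r$ on a connected
normal scheme $Y$ of finite type over $\F_q$. For each $t\in\R$, the number
$\delta_y(t)$ is independent of the point $y$.
\end{prop}

\begin{proof}
Let $\cF_1,\dots,\cF_k$ be the simple factors of $\cF$, with multiplicities.
Let $r_j$ be the rank and $c_j$ the mean slope of $\cF_j$. The multiset of
slopes of $\cF$ at $y$ is the union of those of the $\cF_j$. For a
submultiset $J$ of cardinality $w$, put
\[\phi(J)=\sum_{s\in J}s-\frac{w(r-w)}{2}-tw,\]
so that $\delta_y(t)=\max_J\phi(J)$. Suppose that $J$ contains $w_j$ slopes
of $\cF_j$ for each $j$. We have
\[w(r-w)=\sum_j w_j(r_j-w_j)+\sum_{j\neq j'}w_j(r_{j'}-w_{j'}).\]
Proposition \ref{p.normal} (2) therefore gives
\begin{equation}\label{e.Q}
\phi(J)\le Q(w_1,\dots,w_k):=\sum_j(c_j-t)w_j
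-\frac12\sum_{j\neq j'}w_j(r_{j'}-w_{j'}).
\end{equation}
By Proposition \ref{p.normal} (1), equality holds in \eqref{e.Q} when
$w_j\in\{0,r_j\}$ for all $j$.

The polynomial $Q$ has degree at most one in each variable. Its maximum on
the box $\prod_j[0,r_j]$ is thus attained at a vertex, where \eqref{e.Q} is
an equality. It follows that $\delta_y(t)$ is the maximum of $Q$ on the box,
and $Q$ does not involve $y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.polygon}]
(1) Fix $t$, and let $g\colon Y\to X$ be as in Notation \ref{n.cover}. By
Proposition \ref{p.delta}, $\delta_y(t)$ is constant on each connected
component of $Y$. Let $Y'$ be the union of the components on which it takes a
given value. Slopes at $y$ depend only on $g(y)$. So the two inverse images
of $Y'$ in $Y\times_XY$ have the same $\Fqb$-points, and, being open and
closed, they coincide. Thus $Y'=g^{-1}(g(Y'))$. As $g$ is submersive, $g(Y')$
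is open and closed in $X$, hence empty or equal to $X$. This shows that
$\delta_x(t)$, and therefore $\widehat P_x$, is independent of $x$.

(2) A break $m$ is an integer, and $\widehat P(m)=P_x(m)$ for every $x$.
Choose $t$ strictly between the left and right derivatives of $\widehat P$ at
$m$. For every $x$, the function $i\mapsto P_x(i)-ti$ then attains its
maximum only at $i=m$. Comparing with $i=m\pm1$ and using
\[P_x(i)-P_x(i-1)=s_i^x-\frac{r+1-2i}{2},\]
we get
\[s_m^x>c+\tfrac12,\qquad s_{m+1}^x<c-\tfrac12,\qquad
\text{where } c=t+\tfrac r2-m.\]
Since $c$ does not depend on $x$, Lemma \ref{l.gap} gives the decomposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.eigen}]
(1) By \cite[Proposition 1.15, Theorem 2.15, Remark 2.16]{Z}, every Weil
$\Qlb$-sheaf on a stack is a finite direct sum of twists of weakly motivic
$\Qlb$-sheaves. These are the sheaves whose Frobenius eigenvalues at
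$\F_{q^n}$-points are $q^n$-Weil numbers of integral weight. Direct summands
of $\cF$ are lisse, so $\cF=\cG^{(a)}$ with $\cG$ simple, lisse and weakly
motivic.

The sheaf $g^*\cG$ is mixed \cite[Remark 2.10]{Z}. It therefore has an
increasing filtration by lisse subsheaves whose $w$-th graded piece is
punctually pure of weight $w$ \cite[Th\'eor\`eme 3.4.1 (ii)]{WeilII}. The
$w$-th step is a $\Sigma$-part, for $\Sigma$ the set of $q$-Weil numbers of
weight $\le w$. By Lemma \ref{l.descent} the filtration descends to $X$.
Since $\cG$ is simple, it is punctually pure, and after changing $a$ we may
assume that its weight is $0$.

The hypothesis at $x_0$ now shows that a positive power of $a$ is a $q$-Weil
number of weight $0$. The same then holds for $a$, and for all Frobenius
eigenvalues of $\cF$. In particular $\cF$ is algebraic. The field $E(\cF)$ is
finitely generated over $\Q$ for any Weil sheaf on any stack
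(\cite[Th\'eor\`eme 3.1, Remarque 3.9]{Deligne}, \cite[Theorem 3.1]{Z}), so
it is a number field.

(2) Rescale $v$ so that $v(q)=1$. By Theorem \ref{t.polygon}, $\widehat P$ is
linear. We have $\widehat P(0)=0$ and $\widehat P(r)=P_{x_0}(r)=0$, so
$\widehat P=0$. Thus, at every point, the slopes have sum zero, and any $i$
of them have sum at most $i(r-i)/2$. Applying this to the other $r-i$ slopes
gives the lower bound.
\end{proof}

As a consequence, the constant $M$ of \cite[Proposition 2.2]{Z} can be taken
equal to $1$ for every $X$.

\begin{cor}
Let $\cF$ be any lisse Weil $\Qlb$-sheaf of rank $r\ge1$ on a connected stack
$X$. Let $x\in X(\F_{q^m})$ and $y\in X(\F_{q^n})$. The eigenvalues
$\alpha_i$ of $\Fr_x$ and $\beta_i$ of $\Fr_y$ can be ordered so that each
$\gamma_i=\beta_i^{1/n}/\alpha_i^{1/m}$ is a $q$-Weil number of weight $0$,
with $\lvert v(\gamma_i)\rvert\le r-1$ for every valuation $v$ such that
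$v(q)=1$.
\end{cor}

\begin{proof}
We may assume that $\cF$ is simple and, after a twist, that
$\det(\Fr_x,\cF_{\bar x})=1$. Now apply Theorem \ref{t.eigen} at $x$ and at
$y$.
\end{proof}

\begin{remark}\label{r.gap}
In \cite[Appendix A]{DK} there are simple lisse sheaves on smooth curves
having a gap $>1$ between consecutive slopes at some closed point $y$. Attach
a projective line to the curve at $y$, and extend the sheaf so that it is
geometrically constant on the line. The resulting sheaf is simple, and its
generic slopes on the line have a gap $>1$.
\end{remark}

\section{Rigid sheaves}\label{s.3}
The main result of this section is Theorem \ref{t.extend}, which extends a
rigid sheaf from a fiber to an \'etale neighborhood of it. We need one lemma
on profinite groups and one on specialization.

\begin{notation}\label{n.H}
Let $L$ be a finite extension of $\Q_\ell$ with ring of integers $\cO$, and
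let $r,m\ge1$. Put
\[H=\{a\in\GL_r(\cO)\mid(\det a)^m=1\},\qquad
H_n=\{a\in H\mid a\equiv1\bmod \ell^n\}.\]
For $n\ge1$, $H_n$ is an open normal pro-$\ell$ subgroup of $H$. A root of
unity congruent to $1$ modulo $\ell^2$ equals $1$. Hence $H_2$ lies in
$\SL_r(\cO)$ and contains no scalar matrix other than $1$.
\end{notation}

The first half of the next proof is an $\ell$-adic form of Weil's local
rigidity theorem \cite{Weil}.

\begin{lemma}\label{l.rigid}
Let $\Gamma\subseteq\Pi'\subseteq\Pi$ be profinite groups, with $\Gamma$
topologically finitely generated and normal in $\Pi$. Let
$\rho\colon\Pi'\to H$ be a homomorphism. Assume that $\rho|_\Gamma$ is
absolutely irreducible over $L$ and that $H^1(\Gamma,\fsl_r(L))=0$. Then
$\rho$ extends to a homomorphism into $H$ from an open subgroup of $\Pi$
containing $\Pi'$.
\end{lemma}

\begin{proof}
Let $M=\fsl_r(L)/\fsl_r(\cO)$, the module of trace zero matrices with entries
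in $L/\cO$. The group $H^0(\Gamma,M)$ is finite by Schur's lemma. The group
of cocycles $Z^1(\Gamma,M)$ embeds into a finite power of $M$, so its maximal
divisible subgroup has finite index. That subgroup is the image of
$Z^1(\Gamma,\fsl_r(L))$, so it consists of coboundaries. Thus
$H^1(\Gamma,M)$ is finite as well. Let $\ell^c$ annihilate both groups.

Let $n>2c$, and let $\rho'\colon\Gamma\to\GL_r(\cO)$ be a homomorphism with
$\rho'\equiv\rho\bmod\ell^n$ and $\det\rho'=\det\rho$ on $\Gamma$. Write
$\rho'(\gamma)=(1+\ell^nz(\gamma))\rho(\gamma)$. Then $\ell^{-n}z$ defines a
cocycle with values in $M$. So $\ell^{c-n}z(\gamma)=b-\gamma b$ for some
$b\in M$. The element $\ell^{n-c}b$ is invariant, so $\ell^nb=0$. We may thus
write $b=\ell^{-n}y$ with $y\in\fsl_r(\cO)$, and then
\[\ell^cz(\gamma)\equiv y-\rho(\gamma)y\rho(\gamma)^{-1}\pmod{\ell^n}.\]
For $a_1=1+\ell^{n-c}y$, this gives
$a_1^{-1}\rho'a_1\equiv\rho\bmod\ell^{2n-2c}$. As $2n-2c>n$, we can iterate.
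In the limit, $\rho'=a\rho a^{-1}$ on $\Gamma$, with
$a\equiv1\bmod\ell^{n-c}$. For $n$ large, we may divide $a$ by the $r$-th
root of $\det a$ that is close to $1$, and so arrange $a\in\SL_r(\cO)$.

Let $N\subseteq\Pi$ be an open normal subgroup with
$\rho(N\cap\Pi')\subseteq H_n$, where $n\ge2$ is large. For $u\in N$ and
$\gamma\in\Gamma$, the commutator $u\gamma u^{-1}\gamma^{-1}$ lies in
$N\cap\Gamma$. So the previous paragraph applies to
$\rho'(\gamma)=\rho(u\gamma u^{-1})$, and there is $a(u)\in H_2$ with
\begin{equation}\label{e.conj}
\rho(u\gamma u^{-1})=a(u)\rho(\gamma)a(u)^{-1}\qquad(\gamma\in\Gamma).
\end{equation}
This element is unique, by Schur's lemma and because $H_2$ has no nontrivial
scalars. Uniqueness shows that $a\colon N\to H_2$ is multiplicative, that
$a=\rho$ on $N\cap\Pi'$, and that $a(huh^{-1})=\rho(h)a(u)\rho(h)^{-1}$ for
$h\in\Pi'$. Letting $n$ grow and $N$ shrink shows that $a$ is continuous. The
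formula $uh\mapsto a(u)\rho(h)$ defines the extension to $N\Pi'$.
\end{proof}

For smooth morphisms, the next lemma follows directly from Grothendieck's
specialization theorem.

\begin{lemma}\label{l.spec}
Let $B$ be the spectrum of a strictly Henselian regular local $\F_p$-algebra,
with generic point $b$ and geometric generic point $\bar b$. Let $\cY\to B$
be flat and projective, with connected normal geometric fibers, and assume
that $\cY$ is regular. Let $A$ be a profinite group with an open normal
pro-$\ell$ subgroup $A'$, and let $\psi\colon\pi_1(\cY_{\bar b})\to A$ be a
homomorphism. If $\psi$ modulo $A'$ factors through $\pi_1(\cY)$, then so
does $\psi$.
\end{lemma}

Note that $\pi_1(\cY_{\bar b})\to\pi_1(\cY)$ is surjective, by the homotopy
exact sequence \cite[X Corollaire 1.4]{SGA1}.

\begin{proof}
We may assume that the fibers have dimension $d\ge1$. The non-smooth locus of
the closed fiber has codimension at least $2$, and the residue field of $B$
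is infinite. By Bertini's theorem, some $d-1$ hyperplanes cut the closed
fiber transversally in a curve lying in its smooth locus. Lifting their
equations gives a smooth projective relative curve $\cC\subseteq\cY$, which
lies in the smooth locus of $\cY\to B$.

A connected finite \'etale cover of $\cY_{\bar b}$ is normal, hence
irreducible. The inverse image of $\cC_{\bar b}$ in such a cover is connected
by \cite[Theorem 2.1]{FL}. Therefore $\cC_{\bar b}$ is connected and
$\pi_1(\cC_{\bar b})\to\pi_1(\cY_{\bar b})$ is surjective. Choose a section
$e\colon B\to\cC$ and use $e(\bar b)$ as base point. If $I$ is the absolute
Galois group of $b$, then $\pi_1(\cY_b)=\pi_1(\cY_{\bar b})\rtimes I$, and
likewise for $\cC$. As $B$ is simply connected, $I$ maps trivially to
$\pi_1(\cC)$ and to $\pi_1(\cY)$.

Let $\cC'\to\cC$ be the connected finite \'etale cover defined by the kernel
of $\pi_1(\cC)\to A/A'$. It is smooth and proper over $B$, with connected
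geometric fibers, and $\psi$ maps $\pi_1(\cC'_{\bar b})$ into $A'$. The
kernel of $\pi_1(\cC_{\bar b})\to\pi_1(\cC)$ is also the kernel of
$\pi_1(\cC'_{\bar b})\to\pi_1(\cC')$. The latter map is an isomorphism on
maximal pro-$\ell$ quotients \cite[X Corollaire 3.9]{SGA1}. Hence the
pullback of $\psi$ to $\pi_1(\cC_{\bar b})$ factors through $\pi_1(\cC)$. In
particular it is invariant under $I$, and so is $\psi$. Let
$\Psi\colon\pi_1(\cY_b)\to A$ be the extension of $\psi$ that is trivial on
$I$. Modulo $A'$, it factors through $\pi_1(\cY)$.

By purity of the branch locus \cite[X Th\'eor\`eme 3.1]{SGA1}, it remains to
show that $\Psi$ is unramified along every prime divisor $D\subseteq\cY$ not
meeting $\cY_b$. By flatness, $D$ is the closure of the fiber over a point
$t\in B$ of codimension one. Let $\varpi$ be a uniformizer at $t$, and let
$Z$ be the strict localization of $\cY$ at $e(t)\in D$. Since $\cY\to B$ is
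smooth at $e(t)$, the equation $\varpi=0$ defines a regular divisor in $Z$.
The restriction of $\Psi$ to $\pi_1(Z[1/\varpi])$ has image in the pro-$\ell$
group $A'$. By Abhyankar's lemma \cite[XIII Corollaire 5.3]{SGA1}, it factors
through the quotient $\Z_\ell(1)$ given by the $\ell$-power roots of
$\varpi$. The inertia group of $t$ maps onto this quotient via $e$, and
$\Psi$ is trivial on it. So $\Psi$ is trivial on $\pi_1(Z[1/\varpi])$, and is
unramified along $D$.
\end{proof}

\begin{notation}\label{n.family}
Let $f\colon\cX\to S$ be a flat projective morphism of smooth schemes of
finite type over $\F_q$. Let $s\in S(\F_q)$, and assume that $X=f^{-1}(s)$ is
reduced and geometrically connected. After shrinking $S$ around $s$, we may
assume that $S$ is connected and that all geometric fibers are reduced and
connected \cite[Th\'eor\`eme 12.2.4]{EGA}. Let $K$ be the function field of
$S$, let $S^h$ be the henselization of $S$ at $s$, and let
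$K^h\subseteq\overline K$ be its function field.

Restriction is an equivalence between finite \'etale covers of $\cX_{S^h}$
and of $X$ \cite[Tag 0A48]{SP}. Thus a representation $\rho$ of $\pi_1(X)$ is
also a representation of $\pi_1(\cX_{S^h})$, of $\pi_1(\cX_{K^h})$, and of
$\Gamma=\pi_1(\cX_{\overline K})$. We denote all of these by $\rho$. The
group $\Gamma$ is topologically finitely generated and maps onto
$\pi_1(X_{\Fqb})$ \cite[X Th\'eor\`eme 2.9, Corollaire 2.4]{SGA1}.
\end{notation}

\begin{theorem}\label{t.extend}
In the situation of Notations \ref{n.H} and \ref{n.family}, let
$\rho\colon\pi_1(X)\to H$ be absolutely irreducible on $\pi_1(X_{\Fqb})$.
Assume one of the following conditions:
\begin{enumerate}
\item $X$ is normal and $H^1(\pi_1(X_{\Fqb}),\fsl_r(L))=0$;
\item $\cX_{\overline K}$ is normal and $H^1(\Gamma,\fsl_r(L))=0$.
\end{enumerate}
Then there are a connected \'etale $S$-scheme $U$ of finite type and a point
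$u\in U(\F_q)$ above $s$, such that $\rho$ extends from the fiber $X$ over
$u$ to a homomorphism $\pi_1(\cX_U)\to H$.
\end{theorem}

\begin{proof}
We first show that (1) implies (2). Under (1), the geometric fibers near $s$
are normal \cite[Th\'eor\`eme 12.2.4]{EGA}. Let $z\colon\Gamma\to\fsl_r(L)$
be a cocycle, scaled to take values in $\fsl_r(\cO)$. Apply Lemma
\ref{l.spec} over the strict localization $B$ of $S$ at $s$, with
\[A=\fsl_r(\cO)\rtimes H,\qquad A'=\fsl_r(\cO)\rtimes H_2,\qquad
\psi=(z,\rho).\]
It shows that $z$ comes from $\pi_1(\cX_B)=\pi_1(X_{\Fqb})$. So $z$ is a
coboundary.

Now assume (2). Apply Lemma \ref{l.rigid} to
$\Gamma\subseteq\pi_1(\cX_{K^h})\subseteq\pi_1(\cX_K)$. The open subgroup
that it provides is $\pi_1(\cX_{K'})$ for a finite subextension $K'$ of
$K^h/K$. The field $K^h$ is the union of the function fields of the connected
\'etale neighborhoods $(U,u)$ of $s$ with $u$ rational. Replacing $S$ by such
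a neighborhood, we obtain a homomorphism
$\tilde\rho\colon\pi_1(\cX_K)\to H$ that agrees with $\rho$ on
$\pi_1(\cX_{K^h})$.

We claim that $\tilde\rho$ is ramified along only finitely many prime
divisors of $\cX$. Choose a dense open $S^\circ\subseteq S$ over which the
geometric fibers are normal, and such that $\tilde\rho$ modulo $H_2$ factors
through $\pi_1(\cX_{S^\circ})$. Let $B$ be the strict localization of
$S^\circ$ at a point of codimension one, with generic point $b$. By Lemma
\ref{l.spec}, $\rho|_\Gamma$ factors through a homomorphism
$\varphi\colon\pi_1(\cX_B)\to H$. On $\pi_1(\cX_b)$, both $\tilde\rho$ and
$\varphi$ extend $\rho|_\Gamma$, so they differ by a scalar character. Modulo
$H_2$, both factor through $\pi_1(\cX_B)$, onto which $\Gamma$ surjects, so
they agree modulo $H_2$. Since $H_2$ has no nontrivial scalars,
$\tilde\rho=\varphi$ on $\pi_1(\cX_b)$. Thus every prime divisor along which
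$\tilde\rho$ ramifies is a component of $f^{-1}(S\setminus S^\circ)$, which
proves the claim.

None of these divisors meets $X$. Indeed, the generic point of a prime
divisor meeting $X$ lies in the image of the pro-\'etale morphism
$\cX_{S^h}\to\cX$, and $\rho$ is unramified on $\cX_{S^h}$. Their images in
$S$ are closed and do not contain $s$, so we may remove them. By purity,
$\tilde\rho$ then factors through $\pi_1(\cX)$. As
$\pi_1(\cX_{K^h})\to\pi_1(\cX_{S^h})=\pi_1(X)$ is surjective, its restriction
to $X$ is $\rho$.
\end{proof}

\section{Companions}\label{s.4}
We can now prove the two theorems on companions.

\begin{proof}[Proof of Theorem \ref{t.comp}]
Since $X$ is normal, $\cF$ is given by a homomorphism
$\rho\colon\pi_1(X)\to H$, for suitable $L$ and $m$. In degree one, the
cohomology of a lisse sheaf is that of the fundamental group, so condition
(1) of Theorem \ref{t.extend} holds. Hence $\cF$ is the restriction of a
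lisse sheaf $\widetilde\cF$ on the smooth connected scheme $\cX_U$. This
sheaf is simple and its determinant has finite order.

By the theorems of Deligne and Drinfeld (\cite[Th\'eor\`eme 3.1]{Deligne},
\cite[Theorem 1.1, Section 1.2]{Dr}; see also \cite[Theorems 0.1, 0.2]{Z}),
$E(\widetilde\cF)$ is a number field and $\widetilde\cF$ has a lisse
companion for every embedding of this field into $\Qlbp$. The same theorems
give a number field $E\supseteq E(\widetilde\cF)$ such that $\widetilde\cF$
has a lisse companion over $E_{\lambda'}$ for each finite place
$\lambda'\nmid p$. We have $E(\cF)\subseteq E(\widetilde\cF)$, and every
$\sigma$ extends to the larger field. Restricting these companions to $X$
proves both assertions.
\end{proof}

\begin{remark}\label{r.general}
The same proof gives companions admitting lattices under condition (2) of
Theorem \ref{t.extend}. In that case $X$ need not be normal or irreducible.
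\end{remark}

For Theorem \ref{t.nodal}, we glue two points at which the Frobenius elements
are conjugate as matrices but not as automorphisms of a lattice.

\begin{proof}[Proof of Theorem \ref{t.nodal}]
Put $N=6r$ and $R=\Z[\mu_N]$, and let $\zeta\in R$ be a primitive $r$-th root
of unity. Let $g_1=\mathrm{diag}(1,\zeta,\dots,\zeta^{r-1})$, and let $g_2$
be the permutation matrix
$(a_0,\dots,a_{r-1})\mapsto(a_1,\dots,a_{r-1},a_0)$. Let
$G\subseteq\GL_r(R)$ be the finite group generated by $g_2$ and the diagonal
matrices with entries in $\mu_N$. We use two properties of these data.

(a) For every homomorphism from $R$ to a field $k$, the $G$-module $k^r$ is
irreducible. Indeed, $\mu_N$ has nontrivial image in $k^\times$, because
$6\mid N$. So the diagonal subgroup acts on the coordinate lines by distinct
characters, and $g_2$ permutes these lines transitively.

(b) There is $h\in\SL_r(R[1/r])$ with $g_2h=hg_1$. Indeed, the Vandermonde
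matrix $(\zeta^{ij})_{0\le i,j<r}$ satisfies this equation and is invertible
over $R[1/r]$. Dividing one column by the determinant preserves the equation.

By \cite[Proposition 15]{Serre}, $G$ acts freely on a smooth connected
projective curve $C'$ over $\overline{\F_p}$. The curve and the action are
defined over some $\F_q$. Put $C=C'/G$. We get a homomorphism
$\pi_1(C)\to G$ that is surjective on the geometric fundamental group. After
enlarging $q$, each twist of $C'$ by an element of $G$ has a rational point,
by the Weil bound. So there are $x_1,x_2\in C(\F_q)$ whose Frobenius classes
contain $g_1$ and $g_2$. These points are distinct, because the diagonal
subgroup is normal in $G$ and contains $g_1$ but not $g_2$.

Let $X$ be the nodal curve obtained from $C$ by identifying $x_1$ and $x_2$.
By descent \cite[IX Th\'eor\`eme 4.7]{SGA1}, a lisse $\cO$-sheaf on $X$ is
the same as a lisse $\cO$-sheaf on $C$ together with a Frobenius-equivariant
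isomorphism between its stalks at $x_1$ and $x_2$. Fix an embedding
$R\to\cO\subseteq\Qlb$. The representation $\cO^r$ of $G$ defines a lisse
$\cO$-sheaf on $C$. Choosing suitable points of $C'$ above $x_1$ and $x_2$,
we identify its stalks with $(\cO^r,g_1)$ and $(\cO^r,g_2)$. As
$\ell\nmid r$, we can glue them by $h$. Let $\cF$ be the resulting
$\Qlb$-sheaf on $X$. It is geometrically simple by (a). Since $\det h=1$ and
$\det(G)\subseteq\mu_N$, the sheaf $\det(\cF)^{\otimes N}$ is trivial.

We have $E(\cF)\subseteq\Q(\mu_N)$. Given $\sigma\colon E(\cF)\to\Qlbp$,
extend it to $\Q(\mu_N)$. If $\ell'\nmid r$, the same construction with
$\sigma\colon R\to\Qlbp$ gives a $\sigma$-companion admitting a lattice.

Suppose that $\ell'\mid r$ and that a $\sigma$-companion comes from a lisse
$\cO'$-sheaf on $X$. Here $\cO'$ is the ring of integers of a finite
extension $L'$ of $\Q_{\ell'}$. We may assume that this sheaf is torsion-free
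and that $\sigma(R)\subseteq\cO'$. By Chebotarev's density theorem and (a),
the pullback of the companion to $C$ is the representation $(L')^r$ of $G$.
The $\cO'$-sheaf defines a $G$-stable lattice $\Lambda\subseteq(L')^r$. Scale
$\Lambda$ so that it lies in $(\cO')^r$ and has nonzero image modulo the
maximal ideal. By (a) and Nakayama's lemma, $\Lambda=(\cO')^r$.

The gluing isomorphism at the node now shows that $\sigma(g_1)$ and $g_2$ are
conjugate in $\GL_r(\cO')$. They are therefore conjugate over the residue
field of $\cO'$. There the first matrix is diagonal, while the second has
minimal polynomial $T^r-1$, which has multiple roots because $\ell'\mid r$.
This is a contradiction.
\end{proof}

\begin{remark}
Gluing by $h$ over $\Qlbp$ still gives a companion that is lisse in the wider
sense of Remark \ref{r.lisse}. When $\ell'\mid r$, what fails is the
existence of a companion representation of $\pi_1(X)$, which is what
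Deligne's conjecture asks for. The two notions agree on normal schemes, so
Theorem \ref{t.nodal} gives no evidence against the conjecture as he stated
it.
\end{remark}

\end{document}
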